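# The $L_p$ Minkowski problem for coconvex sets: necessary and sufficient conditions for all $p<n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^n$ be a pointed closed convex cone with interior points. For every real $p<n$ we characterize, by one explicit integral condition, the possibly infinite measures that are $L_p$ surface area measures of $C$-coconvex sets. The solution is unique, and its volume is comparable to the integral, with constants depending only on $n$ and $p$. The case $p=1$ solves Schneider's Minkowski problem for $C$-close sets. For $p\ge n$ we give a sufficient condition, and we show that in general no criterion of the same kind exists.

## 1. Introduction

Let $n\ge2$ and let $C\subset\mathbb R^n$ be a pointed closed convex cone with interior points. Put
$$C^*=\{y: x\cdot y\ge0\ \ \forall x\in C\},\qquad D=\operatorname{int}C^*,\qquad \Omega=S^{n-1}\cap D .$$
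Write $|\cdot|$ for the volume of a set, and $\delta(u)$ for the spherical distance from $u\in\Omega$ to $\partial\Omega$.

A closed convex set $K\subset C$ is *$C$-close* if $0<V(K)<\infty$, where $V(K):=|C\setminus K|$. The set $C\setminus K$ is then *$C$-coconvex*. Let $h_K(y)=\inf_{x\in K}x\cdot y$. For a Borel set $\eta\subset\Omega$, let $S_K(\eta)$ be the $\mathcal H^{n-1}$-measure of the set of points of $\partial K$ with an inner unit normal in $\eta$. The *$L_p$ surface area measure* is
$$S_{p,K}=h_K^{1-p}S_K .$$
Up to the reflection $u\mapsto-u$, $h_K$ and $S_{p,K}$ are the objects $\overline h(A,\cdot)$ and $\overline S_{n-1,p}(A,\cdot)$ of [YYZ], for $A=C\setminus K$. The measure $S_{p,K}$ is locally finite but often infinite. Throughout, "measure" means locally finite Borel measure.

The $L_p$ Minkowski problem asks for necessary and sufficient conditions on a measure $\mu$ on $\Omega$ to equal $S_{p,K}$ for a $C$-close set $K$. It goes back to Schneider [S1] for $p=0,1$ and to Yang, Ye and Zhu [YYZ] for other $p$. See also [AYZ, Problem 1.1].

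### 1.1. Previous results

* Schneider [S1, S2] proved existence for all nonzero finite measures when $p=0$ or $p=1$, and uniqueness for $p=1$. For $p=0$ finiteness is also necessary. He treated some infinite measures for $p=1$ in [S3].
* Yang, Ye and Zhu [YYZ] proved existence for $p\ne0,n$ and compactly supported $\mu$. They also proved $L_p$ Brunn–Minkowski and Minkowski inequalities, and uniqueness, for $0\le p<1$.
* Ai, Ye and Zhu [AYZ] extended existence to all nonzero finite measures for $0<p<1$. They proved continuous dependence under a bound on the total mass for $0\le p\le1$.
* Semenov and Zhao [SZ] studied $p=1$ in the larger class of $C$-asymptotic sets. They found a necessary and sufficient condition for $n=2$, and partial results for $n\ge3$.
* The problem is equivalent to a Monge–Ampère Dirichlet problem in the finite energy class (Section 7). In that language the strongest existence results I know are those of Lu and Zeriahi [LZ] and Le [L, Theorem 1.1]. For $p\in(0,1)\cup(n,\infty)$, the condition $\int\delta^{p/n}d\mu<\infty$ gives a $C$-close solution; see also [L, Theorem 6.1]. For $1\le p<n$, the condition $\int\delta\,d\mu<\infty$ gives a solution that need not be $C$-close. For $p=n$ the eigenvalue problem is solved under a "vanishing mass" hypothesis, which is quantified over all functions of bounded energy. Uniqueness for singular measures is studied in [L] and by Gu [G].

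To my knowledge, no explicit necessary and sufficient condition was known in dimensions $n\ge3$ for any $p\neq0$.

### 1.2. Results

The cone determines a characteristic function, a measure and the Hilbert metric:
$$\varphi(y)=|\{x\in C:x\cdot y\le1\}|\quad(y\in D),\qquad d\sigma(u)=\varphi(u)\,du\quad\text{on }\Omega,$$
$$d(u,v)=\log\max_{x\in C\setminus\{o\}}\frac{x\cdot u}{x\cdot v}+\log\max_{x\in C\setminus\{o\}}\frac{x\cdot v}{x\cdot u}.$$
Let $B(u)=\{v\in\Omega:d(u,v)\le1\}$. For a measure $\mu$ on $\Omega$ define
$$M_p\mu(u)=\int_{B(u)}\varphi^{-p/n}\,d\mu,\qquad\text{and, for }p<n,\qquad I_p(\mu)=\int_\Omega (M_p\mu)^{\frac n{n-p}}\,d\sigma .$$
The symbols $\lesssim$ and $\asymp$ hide positive constants that depend only on $n$ and $p$. A subscript $C$ allows dependence on the cone as well.

**Theorem 1.** *Let $-\infty<p<n$ and let $\mu$ be a nonzero measure on $\Omega$.*

1. *There is a $C$-close set $K$ with $S_{p,K}=\mu$ if and only if $I_p(\mu)<\infty$.*
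2. *This set $K=K_\mu$ is unique, and $V(K_\mu)\asymp I_p(\mu)$. If $0\ne\nu\le\mu$, then $K_\mu\subset K_\nu$.*
3. *If nonzero measures $\mu_j$ converge vaguely to $\mu$ and $\sup_jI_p(\mu_j)<\infty$, then $I_p(\mu)<\infty$ and $h_{K_{\mu_j}}\to h_{K_\mu}$ uniformly on $\Omega$.*

No regularity of $C$ or $\mu$ is assumed. Since $\varphi\asymp_C\varphi(u)$ on $B(u)$, the case $p=1$ says that a nonzero measure $\mu$ is the surface area measure of a $C$-close set if and only if
$$\int_\Omega\mu(B(u))^{\frac n{n-1}}\,\varphi(u)^{\frac{n-2}{n-1}}\,du<\infty .$$

For $0\le p<n$, formulas (2.1) and (2.3) below give
$$I_p(\mu)\lesssim\Big(\int\varphi^{-p/n}d\mu\Big)^{\frac n{n-p}}\lesssim_C\Big(\int\delta^{p/n}d\mu\Big)^{\frac n{n-p}}.$$
So in this range the criterion covers all finite measures and all measures with $\int\delta^{p/n}d\mu<\infty$.

**Example.** For the circular cone $C=\{x_n\ge|x'|\}$ we have $\varphi(y)=c_n(y_n^2-|y'|^2)^{-n/2}$, so $\varphi\asymp\delta^{-n/2}$ on $\Omega$. If $d\mu=\delta^{-\beta}du$, then $M_p\mu\asymp\delta^{(n+p)/2-\beta}$, with constants also depending on $\beta$. Hence for $p<n$ there is a $C$-close solution exactly when
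$$\beta<1+p-p/n .$$
By comparison, finite mass means $\beta<1$, and $\int\delta^{p/n}d\mu<\infty$ means $\beta<1+p/n$.

The main tool is an inequality of Hardy type. The supporting hyperplane of $K$ with normal $u$ cuts off from $C$ a cap of volume
$$A_K(u)=h_K(u)^n\varphi(u).$$

**Theorem 2.** *Every $C$-close set satisfies $\displaystyle V(K)\asymp\int_\Omega A_K\,d\sigma$.*

By Theorem 1, for $p<n$ solvability is unaffected when $\mu$ is multiplied by a density bounded above and away from zero. The next theorem shows that this fails for every $p\geq n$. So $p<n$ is the exact range for a criterion of this kind.

**Theorem 3.** *Let $p\ge n$ and let $\mu$ be a nonzero measure on $\Omega$. Put $\Lambda_p(\mu)=\sup_K V(K)^{-p/n}\int h_K^p\,d\mu$, the supremum being over $C$-close sets.*

1. *$\Lambda_p(\mu)\asymp\sup_\Omega M_p\mu$.*
2. *If $M_p\mu(u)\to0$ as $u\to\partial\Omega$, then $S_{p,K}=\lambda\mu$ for some $C$-close $K$ and $\lambda>0$. For $p>n$ one can take $\lambda=1$.*
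3. *If $S_{n,K}=\lambda\mu$, then $\lambda=n/\Lambda_n(\mu)$, and $K$ is determined by $\mu$ up to dilation.*
4. *Let $C=[0,\infty)^n$ and $d\mu_\varepsilon=\big(1+\varepsilon\frac{u_1}{u_1+u_2}\big)(u_1\cdots u_n)^{-1-p/n}du$ for $\varepsilon\ge0$. Then $M_p\mu_\varepsilon$ is bounded. If $p>n$, infinitely many $C$-close sets satisfy $S_{p,K}=\mu_0$. If $p\ge n$ and $\varepsilon>0$, no multiple of $\mu_\varepsilon$ is the $L_p$ surface area measure of a $C$-close set.*

For $p>n$, part 2 weakens the hypothesis $\int\delta^{p/n}d\mu<\infty$ of [L]. In the example above it allows $\beta<(n+p)/2$. For $p=n$, parts 1 and 2 make the vanishing mass condition of [L] explicit. Part 3 is essentially known from [LZ, L].

We also need the inequalities of [YYZ] in their optimal range. For bounded $f:\Omega\to(0,\infty)$ let
$$[f]=\{x\in C:x\cdot u\ge f(u)\ \ \forall u\in\Omega\},\qquad K+_pL=[(h_K^p+h_L^p)^{1/p}].$$
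For $0<p\le1$, the complement of $K+_pL$ in $C$ is the $p$-co-sum of [YYZ].

**Proposition 4.** *For $0<p\le n$ and $C$-close sets $K,L$,*
$$\frac1n\int h_L^p\,dS_{p,K}\le V(K)^{1-\frac pn}V(L)^{\frac pn},\tag{1.1}$$
$$V(K+_pL)^{\frac pn}\le V(K)^{\frac pn}+V(L)^{\frac pn}.\tag{1.2}$$
*In each case equality holds if and only if $K$ and $L$ are dilates. For $p>n$ both inequalities fail in every cone.*

Inequality (1.1) for $p=n$ is the geometric form of [L, Theorem 1.2(ii)]. Our proof adapts the radial function argument that Xi and Zhang [XZ] used for convex bodies.

The new contributions are the criterion and volume estimate of Theorem 1, the resulting continuity statement, Theorem 2, and the explicit conditions and counterexamples of Theorem 3. We do not treat sets with $V(K)=\infty$.

## 2. Preliminaries

### 2.1. The cone

Write $y\le z$ if $z-y\in C^*$, that is, if $x\cdot y\le x\cdot z$ for all $x\in C$. The function $\varphi$ is decreasing for this order and homogeneous of degree $-n$. Put $T(u)=\{x\in C:x\cdot u\le1\}$.

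We have
$$\varphi(u)\gtrsim_C1/\delta(u).\tag{2.1}$$
Indeed, let $u'\in\partial\Omega$ be nearest to $u$, and let $x\in C$ be a unit vector orthogonal to $u'$. Then $x\cdot u\le\delta(u)$. So the convex set $T(u)$ contains both $x/\delta(u)$ and the fixed body $\{z\in C:|z|\le1\}$.

By the definition of $d$,
$$d(u,v)\le1\iff u\le y\le eu\ \text{ for some positive multiple } y\text{ of }v.\tag{2.2}$$
Hence $\bigcup_{u\in\omega}B(u)$ is compact whenever $\omega\subset\Omega$ is compact. Pairing with a fixed interior vector of $C$ shows that $|y|\asymp_C1$ in (2.2). This gives $\varphi\asymp_C\varphi(u)$ on $B(u)$, as used in the introduction.

The next lemma is a standard fact of Hilbert geometry. We include a proof.

**Lemma 5.** *$\sigma(B(u))\asymp1$ for all $u\in\Omega$. Consequently, every measure $\nu$ on $\Omega$ satisfies*
$$\int_\Omega\nu(B(u))\,d\sigma(u)\asymp\nu(\Omega).\tag{2.3}$$

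*Proof.* Let $T=T(u)$ and $Q=\operatorname{conv}(T\cup-T)$. The polar body of $Q$ is $P=\{y:-u\le y\le u\}$. Since $T\subset Q\subset T-T$, the Rogers–Shephard inequality gives $|Q|\asymp\varphi(u)$. John's theorem gives $|P||Q|\asymp1$. So $|P|\varphi(u)\asymp1$.

For $R\in\{1,2\}$, the set $J_R=\{y:u\le y\le e^Ru\}$ is a translate of $\frac12(e^R-1)P$. On it, $e^{-nR}\varphi(u)\le\varphi\le\varphi(u)$. Thus $\int_{J_R}\varphi\,dy\asymp1$.

For $v\in\Omega$, the set $\{t>0:tv\in J_R\}$ has $dt/t$-measure $(R-d(u,v))_+$. Polar coordinates therefore give
$$\int_{J_R}\varphi\,dy=\int_\Omega(R-d(u,v))_+\,d\sigma(v).$$
The first claim follows from $(1-d)_+\le\mathbf 1_{\{d\le1\}}\le(2-d)_+$. Tonelli's theorem and the symmetry of $d$ give (2.3). ∎

### 2.2. $C$-close sets

Let $K$ be $C$-close. Suppose that a halfspace $\{x\cdot u\ge t\}$, with $|u|=1$, contains $K$ but not $C$. Then $C\cap\{x\cdot u<t\}$ is convex and has interior points and finite volume, so it is bounded. This forces $u\in\Omega$ and $t>0$. It follows that $K=[h_K]$, that $K+C=K$, and that $o\notin K$.

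On $D$ the function $h_K$ is positive, concave, increasing and $1$-homogeneous. The interior of each cap misses $K$, so
$$A_K\le V(K),\qquad h_K\lesssim_C(V(K)\,\delta)^{1/n}\quad\text{on }\Omega .\tag{2.4}$$
In particular, $h_K$ extends continuously by zero to $\overline\Omega$.

Let $\Sigma=S^{n-1}\cap\operatorname{int}C$. For $\theta\in\Sigma$, the function $u\mapsto\theta\cdot u$ has a positive minimum on $\overline\Omega$. The radial function $\rho_{[f]}(\theta)=\min\{r:r\theta\in[f]\}$ satisfies
$$\rho_{[f]}(\theta)=\sup_{u\in\Omega}\frac{f(u)}{\theta\cdot u},\qquad |C\setminus[f]|=\frac1n\int_\Sigma\rho_{[f]}^n\,d\theta .\tag{2.5}$$
So $\log\rho_K$ is locally Lipschitz. For $f=h_K$ the supremum is attained, and the maximizers are exactly the inner unit normals of $K$ at $\rho_K(\theta)\theta$.

If $u$ is a maximizer, then $\theta'\mapsto\rho_K(\theta')\,\theta'\cdot u$ is minimal at $\theta$. At a point of differentiability of $\rho_K$ this gives
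$$\frac u{\theta\cdot u}=\theta-\nabla\log\rho_K(\theta).\tag{2.6}$$
Hence the maximizer is unique for almost every $\theta$. We denote it by $\alpha_K(\theta)$.

The cone-volume measure is $V_K=\frac1nh_KS_K=\frac1nh_K^pS_{p,K}$. The number $V_K(\eta)$ is the volume of the union of the segments $[o,x]$ over the points $x\in\partial K$ with a normal in $\eta$ [S1, Lemma 9]. In polar coordinates this reads
$$\int_\Omega g\,dV_K=\frac1n\int_\Sigma g(\alpha_K)\,\rho_K^n\,d\theta\qquad(g\ge0\text{ Borel}).\tag{2.7}$$
In particular $V_K(\Omega)=V(K)$.

For two $C$-close sets $K,L$, put $f=h_L/h_K$. Using $\alpha_K(\theta)$ and $\alpha_L(\theta)$ as competitors in (2.5) gives
$$f(\alpha_K(\theta))\le\frac{\rho_L(\theta)}{\rho_K(\theta)}\le f(\alpha_L(\theta))\quad\text{for a.e. }\theta.\tag{2.8}$$

**Lemma 6 (compactness).** *Let $K_j$ be $C$-close with $\sup_jV(K_j)<\infty$. Along a subsequence, $h_{K_j}$ converges uniformly on $\Omega$ to a function $h$. Either $h\equiv0$, or $h=h_K$ for a $C$-close set $K$. In the second case, along this subsequence, $V(K)\le\liminf V(K_j)$ and $S_{p,K_j}\to S_{p,K}$ vaguely for every $p$.*

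*Proof.* The functions $h_{K_j}$ are concave and, by (2.4), locally uniformly bounded on $D$. So a subsequence converges locally uniformly to a concave $1$-homogeneous function $h\ge0$. By (2.4), the convergence is uniform on $\Omega$, and $h$ extends continuously by zero to $\partial C^*$.

Suppose $h\not\equiv0$. Then $h>0$ on $D$ by concavity. By the usual duality between closed convex sets and support functions, $K=[h]$ satisfies $h_K=h$. Formula (2.5) gives $\rho_{K_j}\to\rho_K$ pointwise. Fatou's lemma gives the volume bound, so $K$ is $C$-close.

Uniqueness of the maximizer in (2.5) gives $\alpha_{K_j}\to\alpha_K$ almost everywhere. Let $g\in C_c(\Omega)$. We have $\rho_{K_j}=h_{K_j}(\alpha_{K_j})/(\theta\cdot\alpha_{K_j})$, and $\theta\cdot u$ is bounded away from zero on $\Sigma\times\operatorname{supp}g$. So the functions $g(\alpha_{K_j})\rho_{K_j}^n$ are uniformly bounded. By (2.7) and dominated convergence, $V_{K_j}\to V_K$ vaguely. Finally, $h_{K_j}^{-p}\to h_K^{-p}$ locally uniformly. ∎

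## 3. Proof of Theorem 2

**Lemma 7.** *Let $K$ be $C$-close, $u\in\Omega$ and $v\in B(u)$. Then*
$$e^{-n}A_K(u)\le A_K(v)\le e^nA_K(u),\tag{3.1}$$
$$V_K(B(u))\le e^nA_K(u).\tag{3.2}$$

*Proof.* Choose $y$ as in (2.2). By homogeneity and monotonicity,
$$A_K(v)=h_K(y)^n\varphi(y)\le e^nh_K(u)^n\varphi(u).$$
By symmetry this proves (3.1). If $x\in\partial K$ has inner normal $v$, then
$$x\cdot u\le x\cdot y=h_K(y)\le e\,h_K(u).$$
So $[o,x]$ lies in $e\,h_K(u)T(u)$, which has volume $e^nA_K(u)$. This proves (3.2). ∎

Integrating (3.2) and using (2.3) gives $V(K)\lesssim\int A_K\,d\sigma$.

For the reverse inequality we use Vinberg's map $F=-\nabla\log\varphi$ [V]. Estimating volumes through the Jacobian of such a map is a device familiar from Klartag's work [K].

For $y\in D$ we have
$$\int_Ce^{-x\cdot y}dx=\int_0^\infty e^{-t}t^n\varphi(y)\,dt=n!\,\varphi(y).$$
Let $X_y$ be a random vector with density $e^{-x\cdot y}\mathbf 1_C(x)/(n!\varphi(y))$. Differentiation under the integral sign gives
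$$F(y)=\mathbb EX_y\in C,\qquad \nabla^2\log\varphi(y)=\operatorname{Cov}(X_y)>0 .$$
Thus $\log\varphi$ is strictly convex, and $F$ is smooth and injective on $D$. Euler's identity gives
$$F(y)\cdot y=n.\tag{3.3}$$

By (3.3), the differential entropy of $X_y$ is $n+\log(n!\varphi(y))$. The Gaussian maximizes entropy for a given covariance, so this is at most $\frac12\log\big((2\pi e)^n\det\operatorname{Cov}(X_y)\big)$. Therefore the Jacobian of $F$ satisfies
$$|\det F'(y)|\ge\kappa_n\,\varphi(y)^2,\qquad\kappa_n=(n!)^2\Big(\frac e{2\pi}\Big)^n.$$

Let $U=\{y\in D:h_K(y)>n\}$. For $y\in U$, (3.3) gives $F(y)\cdot y<h_K(y)$, so $F(y)\in C\setminus K$. Hence
$$V(K)\ge|F(U)|\ge\kappa_n\int_U\varphi^2\,dy=\kappa_n\int_\Omega\varphi(u)^2\int_{n/h_K(u)}^\infty t^{-n-1}\,dt\,du=\frac{\kappa_n}{n^{n+1}}\int_\Omega A_K\,d\sigma .$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Fix $p<n$ and put $q=n/(n-p)>0$. Note that $-pq/n=1-q$.

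**Step 1: necessity and the volume estimate.** Let $\mu=S_{p,K}$ with $K$ $C$-close, and put $b(u)=V_K(B(u))$. We have $\varphi^{-p/n}\mu=nA_K^{-p/n}V_K$. So Lemma 7 gives
$$M_p\mu\asymp A_K^{-p/n}\,b\lesssim A_K^{1-p/n}.\tag{4.1}$$

Let $z=e^{-n}b/A_K$. By (3.2), $0\le z\le1$. Let $\mathbb P$ be the probability measure proportional to $A_K\sigma$; it exists by Theorem 2. By (4.1) and Theorem 2,
$$I_p(\mu)\asymp\int b^qA_K^{1-q}\,d\sigma\asymp V(K)\int z^q\,d\mathbb P .$$
By (2.3), $\int b\,d\sigma\asymp V(K)$. So Theorem 2 also gives $\int z\,d\mathbb P\asymp1$. Moreover
$$1\ge\int z^q\,d\mathbb P\ge\Big(\int z\,d\mathbb P\Big)^{\max(1,q)}.$$
Here we used Jensen's inequality if $q\ge1$, and $z^q\ge z$ if $q\le1$. We conclude that
$$I_p(S_{p,K})\asymp V(K)<\infty\quad\text{for every $C$-close set }K.\tag{4.2}$$

**Step 2: comparison and uniqueness.** Let $K,L$ be $C$-close with $S_{p,L}\le S_{p,K}$. We show that $K\subset L$.

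Put $f=h_L/h_K$ and $E=\{f>1\}\subset\Omega$. The hypothesis says that $V_L\le f^pV_K$. By (2.7) and (2.8),
$$\int_Ef^n\,dV_K\le\frac1n\int_{\{\rho_L>\rho_K\}}\rho_L^n\,d\theta\le V_L(E)\le\int_Ef^p\,dV_K .$$
The first integral is finite, because $V_L(E)\le V(L)$. Since $f^p<f^n$ on $E$, it follows that $V_K(E)=0$. So all terms in the chain vanish, and the open set $\{\rho_L>\rho_K\}$ is empty. Thus $K\subset L$. In particular, $S_{p,K}=S_{p,L}$ implies $K=L$.

**Step 3: passing to the limit.** Suppose that $\mu_j=S_{p,K_j}$ converges vaguely to $\mu\ne0$, and that $\sup_j I_p(\mu_j)<\infty$. By (4.2), $\sup_jV(K_j)<\infty$. So Lemma 6 applies to every subsequence.

The limit $h$ cannot vanish identically. Otherwise (4.1) and $p<n$ would give $M_p\mu_j(u)\to0$ along the subsequence, for every $u$. But $B(u)$ is a neighbourhood of $u$, so vague convergence gives $\liminf M_p\mu_j(u)>0$ for $u\in\operatorname{supp}\mu$.

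Hence $h=h_K$ for a $C$-close set $K$ with $S_{p,K}=\mu$. By Step 2, $K$ does not depend on the subsequence. So the whole sequence $h_{K_j}$ converges uniformly to $h_K$.

**Step 4: sufficiency.** We use the following published result ([YYZ, Theorem 6.2] for $p\neq0$, and [S1, Theorems 4 and 5] for $p=0$):

> If $p\ne n$, every nonzero finite measure with compact support in $\Omega$ is the $L_p$ surface area measure of a $C$-close set.

Let $I_p(\mu)<\infty$, and let $\mu_j$ be the restriction of $\mu$ to $\{\delta\ge1/j\}$. For large $j$ we have $\mu_j\ne0$, so $\mu_j=S_{p,K_j}$ for a $C$-close set $K_j$. Also $I_p(\mu_j)\le I_p(\mu)$, and $\mu_j\to\mu$ vaguely. Step 3 gives a $C$-close $K$ with $S_{p,K}=\mu$.

Steps 1 and 4 prove part 1. Part 2 follows from Steps 1 and 2. Part 3 follows from part 1 and Step 3. ∎

## 5. Proof of Proposition 4

Let $0<p\le n$ and $f=h_L/h_K$. By (2.7), (2.8) and Hölder's inequality,
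$$\frac1n\int h_L^p\,dS_{p,K}=\frac1n\int_\Sigma f(\alpha_K)^p\rho_K^n\,d\theta\le\frac1n\int_\Sigma\rho_L^p\rho_K^{n-p}\,d\theta\le V(K)^{1-\frac pn}V(L)^{\frac pn}.$$
This is (1.1). For $N=K+_pL$, formula (2.5) gives $\rho_N^p\le\rho_K^p+\rho_L^p$. The triangle inequality in $L^{n/p}(\Sigma)$ gives (1.2).

Equality in (1.1) forces $\alpha_K(\theta)$ to be a maximizer for $L$ in (2.5), for almost every $\theta$. Equality in (1.2) forces $\rho_N^p=\rho_K^p+\rho_L^p$ almost everywhere. The supremum defining $\rho_N$ is attained, by (2.4), and its maximizer must then be a maximizer for both $K$ and $L$. In either case $\alpha_K=\alpha_L$ almost everywhere. By (2.6), the locally Lipschitz function $\log(\rho_L/\rho_K)$ has zero gradient almost everywhere, so it is constant. Conversely, dilates clearly give equality.

Now let $p>n$. Fix $K$ with $C\setminus K$ bounded and $V(K)=1$. For $u\in\Omega$ let
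$$L_u=\{x\in C:x\cdot u\ge\varphi(u)^{-1/n}\}.\tag{5.1}$$
Then $V(L_u)=A_{L_u}(u)=1$. By (2.1), as $u\to\partial\Omega$ the set $C\setminus L_u$ lies in a slab whose width tends to $0$. So the volume of its intersection with $C\setminus K$ tends to $0$. Since $K+_pL_u\subset K\cap L_u$,
$$\liminf_{u\to\partial\Omega} V(K+_pL_u)^{p/n}\ge2^{p/n}>2 .$$
Thus (1.2) fails.

Finally, for any $p>0$, (1.1) for all pairs implies (1.2). Indeed, $N=K+_pL$ is $C$-close because $\rho_K\le\rho_N\le2^{1/p}\max(\rho_K,\rho_L)$. Put $g=(h_K^p+h_L^p)^{1/p}$. A maximizer $u$ in (2.5) for $N=[g]$ satisfies
$$g(u)=\rho_N(\theta)\,\theta\cdot u\ge h_N(u)\ge g(u).$$
So $u$ is a normal of $N$ at $\rho_N(\theta)\theta$, and (2.7) shows that $h_N=g$ holds $V_N$-almost everywhere. Hence $V(N)=\frac1n\int(h_K^p+h_L^p)\,dS_{p,N}$, and two applications of (1.1) give (1.2). Therefore (1.1) also fails for $p>n$. ∎

## 6. Proof of Theorem 3

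**Part 1.** Apply (2.3) to the measure $h_K^p\mu=A_K^{p/n}\varphi^{-p/n}\mu$. Then use (3.1), the bound $A_K\le V(K)$, and Theorem 2:
$$\int h_K^p\,d\mu\asymp\int A_K^{p/n}\,M_p\mu\,d\sigma\lesssim V(K)^{p/n}\sup M_p\mu.\tag{6.1}$$
Conversely, by (3.1), the sets (5.1) satisfy $\int h_{L_u}^p\,d\mu\ge e^{-p}M_p\mu(u)$.

**Part 2.** The function $M_p\mu$ is locally bounded and tends to $0$ at $\partial\Omega$. So $0<\Lambda:=\Lambda_p(\mu)<\infty$.

Given $\varepsilon>0$, choose a compact set $\omega_0\subset\Omega$ outside which $M_p\mu<\varepsilon$, and let $\omega=\bigcup_{u\in\omega_0}B(u)$. Then $\omega$ is compact and $M_p(\mu|_{\Omega\setminus\omega})\le\varepsilon$ everywhere. By (6.1),
$$\int_{\Omega\setminus\omega}h_L^p\,d\mu\lesssim\varepsilon\qquad\text{whenever }V(L)\le1.$$
Take a maximizing sequence for $\Lambda$ with $V(K_j)=1$, and apply Lemma 6. Uniform convergence and the last estimate give $\int h^p\,d\mu\ge\Lambda>0$. So $h=h_K$ with $V(K)\le1$. By the definition of $\Lambda$, we get $V(K)=1$ and $\int h_K^p\,d\mu=\Lambda$.

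We compute the first variation through radial functions, as in [HLYZ]. Let $g\in C_c(\Omega)$ and $K_t=[h_Ke^{tg}]$. Fix $\theta$ for which $\alpha_K(\theta)$ is defined, and let $u_t$ be a maximizer in (2.5) for $h_Ke^{tg}$. Then
$$t\,g(\alpha_K(\theta))\le\log\rho_{K_t}(\theta)-\log\rho_K(\theta)\le t\,g(u_t),$$
and $u_t\to\alpha_K(\theta)$ as $t\to0$. So $K_t$ is $C$-close, and dominated convergence and (2.7) give
$$\frac{d}{dt}\Big|_{t=0}V(K_t)=n\int g\,dV_K .$$
Since $h_{K_t}\ge h_Ke^{tg}$, we have
$$\int h_K^pe^{ptg}\,d\mu\le\Lambda V(K_t)^{p/n},$$
with equality at $t=0$. Differentiating at $t=0$ gives $\int g\,h_K^p\,d\mu=\Lambda\int g\,dV_K$. Thus $S_{p,K}=(n/\Lambda)\mu$. For $p>n$ the factor is removed by a dilation, since $S_{p,cK}=c^{n-p}S_{p,K}$.

**Part 3.** If $S_{n,K}=\lambda\mu$, then (1.1) says that $\int h_L^n\,d\mu\le(n/\lambda)V(L)$, with equality exactly for the dilates $L$ of $K$. So $\Lambda_n(\mu)=n/\lambda$, and the maximizers for $\Lambda_n(\mu)$ are exactly the dilates of $K$.

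**Part 4.** Here $C^*=C$ and $\varphi(y)=1/(n!\,y_1\cdots y_n)$. So $\mu_\varepsilon$ is a constant multiple of $w\,\varphi^{p/n}\sigma$, where $w=1+\varepsilon u_1/(u_1+u_2)$. By Lemma 5, $M_p\mu_\varepsilon$ is bounded.

*Solutions for $\mu_0$.* Let $s=p/n-1>0$, and let $c_1,\dots,c_n>0$ have product $1$. The convex set
$$K=\Big\{x\in C:\sum_i c_i^{1/(1+s)}x_i^{s/(1+s)}\ge1\Big\}$$
has bounded complement in $C$. By the reverse Hölder inequality, its support function is $h(y)=(\sum_ic_iy_i^{-s})^{-1/s}$.

Put $x=\nabla h(y)$, so that $x_i=c_i(h/y_i)^{1+s}$, and put $\Delta=\operatorname{diag}(x_i/y_i)$. Then
$$-\nabla^2h=(1+s)\big(\Delta-xx^{T}/h\big).$$
Since $\Delta^{-1}x=y$ and $x\cdot y=h$, the adjugate of $\Delta-xx^T/h$ is $(\det\Delta)\,yy^T/h$. The density of $S_K$ at $u\in\Omega$ is the determinant of $-\nabla^2h(u)$ on $u^\perp$. It therefore equals
$$(1+s)^{n-1}\frac{\det\Delta}h=\Big(\frac pn\Big)^{n-1}h^{p-1}(u_1\cdots u_n)^{-1-p/n}.$$
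So $S_{p,K}=(p/n)^{n-1}\mu_0$. After one fixed dilation we obtain an $(n-1)$-parameter family of distinct solutions.

*Nonexistence for $\varepsilon>0$.* Suppose that $S_{p,K}$ is a multiple of $\mu_\varepsilon$. Then $V_K=c\,A_K^{p/n}w\,\sigma$ for some $c>0$. In particular $\int A_K^{p/n}d\sigma<\infty$.

Let $G_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $\gamma_t(u)=G_tu/|G_tu|$. We have $\det G_t=1$ and $\varphi\circ G_t=\varphi$. Hence $\gamma_t$ preserves $\sigma$, $V(G_tK)=V(K)$, and $A_{G_tK}=A_K\circ\gamma_t$.

The ratio $f_t=h_{G_tK}/h_K$ lies in $[e^{-|t|},e^{|t|}]$, by the monotonicity of $h_K$. Inequality (1.1) with exponent $1$ gives $\int(f_t-1)\,dV_K\le0$. So, for both signs of $t$,
$$\int(f_t^p-1)\,dV_K\le O(t^2)\qquad(t\to0).$$
On the other hand, by invariance of $\sigma$ and dominated convergence,
$$\int(f_t^p-1)\,dV_K=c\int A_K^{p/n}\,(w\circ\gamma_{-t}-w)\,d\sigma=-2c\,\varepsilon t\int A_K^{p/n}\frac{u_1u_2}{(u_1+u_2)^2}\,d\sigma+o(t).$$
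The last integral is positive, which is a contradiction for small $t<0$. ∎

## 7. The Monge–Ampère form of Theorem 1

Let $G\subset\mathbb R^m$ be a bounded convex domain. For $z\in G$, let $\psi(z)=|(G-z)^\circ|$ be the volume of the polar body with respect to $z$. Let $B_G(z)$ be the closed unit ball about $z$ in the Hilbert metric of $G$, normalized as the logarithm of the cross-ratio. Write $\mathcal M_w$ for the Monge–Ampère measure of a convex function $w$.

**Corollary 8.** *Let $-\infty<s<m$ and let $\nu$ be a nonzero measure on $G$. The problem*
$$\mathcal M_w=|w|^s\nu\ \text{ in }G,\qquad w=0\ \text{ on }\partial G,\qquad\int_G|w|\,d\mathcal M_w<\infty$$
*has a nonzero convex solution $w\in C(\overline G)$ if and only if*
$$\int_G\Big(\int_{B_G(z)}\psi^{-\frac{s+1}{m+1}}\,d\nu\Big)^{\frac{m+1}{m-s}}\psi(z)\,dz<\infty .$$
*The solution is unique. Its energy $\int|w|\,d\mathcal M_w$ is comparable to this integral, with constants depending only on $m$ and $s$.*

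*Proof.* Let $n=m+1$ and $p=s+1$, and let $C^*$ be the cone over $\{1\}\times\overline G$. Identify $z\in G$ with $u=(1,z)/|(1,z)|\in\Omega$. This identifies the two Hilbert metrics. Slicing the cap gives $\varphi(1,z)=\psi(z)/n$, and hence $d\sigma=\psi\,dz/n$.

A nonzero convex $w\in C(\overline G)$ with zero boundary values determines a set $K=[h_K]$ by $h_K(1,z)=-w(z)$. By (2.4), every $C$-close set arises in this way. One has $d\mathcal M_w=u_1\,dS_K$ [SZ, Section 3].

Since $h_K$ vanishes on $\partial C^*$, all normals of $K$ at points of $\operatorname{int}C$ lie in $\Omega$. So the polar coordinate formula (2.7) holds for $K$, and
$$\int|w|\,d\mathcal M_w=\int h_K\,dS_K=n\,|C\setminus K| .$$
Thus $w$ has finite energy exactly when $K$ is $C$-close.

The equation becomes $S_{p,K}=\mu$ with $\mu=u_1^{-p}\nu$. By homogeneity, $\varphi^{-p/n}\mu=(\psi/n)^{-p/n}\nu$. Now apply Theorem 1. ∎
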